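\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{A short proof of Wenger's characterization of metric trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wenger showed that a geodesic metric space is a metric tree as soon as all non-empty intersections of two balls are uniformly comparable to balls. We prove this using only the triangle inequality and one induction. The same argument gives his criterion for Gromov hyperbolicity, with an explicit constant and without asymptotic cones.
\end{abstract}

\maketitle

\section{Statement of the main results}

In a metric tree, two closed balls which meet do so in a ball. Chatterji and Niblo \cite{CN} and Wenger \cite{W} proved independently that no other geodesic space has this property. Wenger showed moreover that one may allow an arbitrary multiplicative error. The purpose of this note is to give a short and elementary proof of his theorem. Throughout, $B(z,\nu)$ is the closed ball with center $z$ and radius $\nu$.

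\begin{thm}[Wenger]\label{thm:tree}
Let $\lambda\geq 1$. Suppose that in the geodesic metric space $(X,d)$ every non-empty intersection $A$ of two balls satisfies
\[
 B(z,\nu)\subset A\subset B(z',\lambda\nu)
\]
for some $z,z'\in X$ and $\nu\geq 0$. Then $X$ is a metric tree.
\end{thm}

The proof in \cite{W} is analytic. Lipschitz loops are filled with Lipschitz discs, and the discs are shown to be degenerate by means of the metric differentiation theorem of Kirchheim \cite{K} and Korevaar--Schoen \cite{KS}. Stokes' formula and a characterization of trees by integrals along loops then finish the argument.

The proof in \cite{CN} treats $\lambda=1$, with an additive error, and builds on Papasoglu's work on thin bigons \cite{P} and its adaptation by Pomroy. It bounds the time for which two geodesics can run parallel, constructs a divergence function, upgrades this to an exponential one, deduces hyperbolicity, and finally rescales the metric.

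Our proof consists of two lemmas and a subdivision of one edge of a triangle. It relies on no outside result and is contained in Section~\ref{sec:tree}. Carrying an additive error through it, we also obtain a quantitative form of \cite[Corollary 1.3]{W}, which was derived there by passing to asymptotic cones.

\begin{thm}\label{thm:hyp}
Let $\lambda\geq 1$ and $\delta>0$. Suppose that in the geodesic metric space $(X,d)$ every non-empty intersection $A$ of two balls satisfies
\[
 B(z,\nu)\subset A\subset B(z',\lambda\nu+\delta)
\]
for some $z,z'\in X$ and $\nu\geq 0$. Then all geodesic triangles in $X$ are $K\delta$-thin, where
\[
 K=5\cdot 2^{n+9}\lambda^3,\qquad n=\lceil(4\lambda+1)\ln(128\lambda^2)\rceil.
\]
\end{thm}

\subsection{Outline of the proof of Theorem~\ref{thm:tree}}
Consider two geodesics $c,c'$ which start at the same point and end at distance at most $h$ from each other. Going from $c(s)$ to $c'(t)$, where $s\leq t$, takes a length $t-s$ plus an excess. This excess is $O(h)$, and it controls $d(c(s),c'(s))$. We show that the bound on the excess improves by a fixed factor $\theta<1$ each time the distance from $c(s)$ to $c'(t)$ doubles. Hence $d(c(r),c'(r))=o(h)$ as long as $r$ stays a definite amount below the lengths of the geodesics.

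Now cut one edge of a triangle into $N$ equal pieces and join the division points to the opposite vertex. Adding up $N$ distances of size $o(1/N)$ shows that the other two edges coincide for as long as they would in a tripod.

Several ingredients come from earlier work. Lemma~\ref{lem:lens} and the $O(h)$ bound are essentially in \cite[Section 3]{W}; for $\lambda=1$ see also \cite[Section 3]{CN}. The idea of comparing two ways of crossing from $c$ to $c'$, in an induction which doubles the length, goes back to Papasoglu \cite{P}; see the account in \cite[Section 1]{CN}. There each step gains a fixed additive amount, and the crossing points are selected by a pigeonhole argument. What we add is a choice of crossing points for which each step gains a fixed \emph{factor}, and the observation that the resulting estimate can simply be summed along an edge. This removes the pigeonhole argument, the divergence functions and the detour through hyperbolicity.

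\section{Preliminaries}

Geodesics are parameterized by arc-length, so a geodesic is an isometric embedding $c:[0,\ell]\to X$. The space $X$ is geodesic if each pair of its points is joined by at least one geodesic. We assume neither completeness nor local compactness. The Gromov product is
\[
 (y|z)_x:=\tfrac12\bigl(d(x,y)+d(x,z)-d(y,z)\bigr).
\]
If $w$ lies on a geodesic from $y$ to $z$, then adding the inequalities $d(x,w)\geq d(x,y)-d(y,w)$ and $d(x,w)\geq d(x,z)-d(z,w)$ gives
\begin{equation}\label{eq:far}
 d(x,w)\geq (y|z)_x.
\end{equation}

We use the same definitions as \cite{W}. A geodesic triangle is \emph{$D$-thin} if, for each labeling $x,y,z$ of its vertices, the edges $c$ from $x$ to $y$ and $c'$ from $x$ to $z$ satisfy
\[
 d(c(r),c'(r))\leq D\qquad\text{for } 0\leq r\leq (y|z)_x.
\]
A geodesic space is a \emph{metric tree} if all its geodesic triangles are $0$-thin, and \emph{Gromov hyperbolic} if they are all $D$-thin for one and the same $D$.

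Given $\lambda\geq 1$, we write
\[
 C:=2\lambda,\qquad \theta:=\frac{2C}{2C+1}<1.
\]

\section{Proof of Theorem~\ref{thm:tree}}\label{sec:tree}

In this section $X$ satisfies the hypothesis of Theorem~\ref{thm:tree}. That hypothesis enters only through the first lemma.

\begin{lem}\label{lem:lens}
If $A=B(x,r)\cap B(y,s)$ is non-empty, then
\[
 \diam A\leq C\bigl(r+s-d(x,y)\bigr).
\]
\end{lem}

\begin{proof}
If $r\geq d(x,y)$, this follows from $\diam A\leq 2s$. Otherwise $y\notin A$. Choose $B(z,\nu)\subset A\subset B(z',\lambda\nu)$. Then $d(z,y)>\nu$, so a geodesic from $z$ to $y$ contains a point $w$ with $d(z,w)=\nu$. Since $z,w\in A$,
\[
 d(x,y)\leq d(x,w)+d(w,y)=d(x,w)+d(z,y)-\nu\leq r+s-\nu.
\]
Thus $\diam A\leq 2\lambda\nu\leq C(r+s-d(x,y))$.
\end{proof}

\begin{lem}\label{lem:key}
Let $c:[0,\ell]\to X$ and $c':[0,\ell']\to X$ be geodesics with $c(0)=c'(0)$ and $d(c(\ell),c'(\ell'))\leq h$. Then for every integer $n\geq 0$
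\[
 d(c(r),c'(r))\leq C^2\theta^n h\qquad\text{whenever }0\leq r\leq\min\{\ell,\ell'\}-2^nCh.
\]
\end{lem}

\begin{proof}
We may assume $\ell\leq\ell'$. Comparing distances to $o:=c(0)$, we see that $d(c(s),c'(t))\geq|t-s|$ for all $s,t$. For $s\in[0,\ell]$ and $t\in[s,\ell']$ define the excess
\[
 E(s,t):=d(c(s),c'(t))-(t-s)\geq 0.
\]
Both $c(s)$ and $c'(s)$ lie in $B(o,s)\cap B(c'(t),t-s+E(s,t))$. The triangle inequality and Lemma~\ref{lem:lens} therefore give
\begin{equation}\label{eq:compare}
 E(s,t)\leq d(c(s),c'(s))\leq C E(s,t).
\end{equation}
Since $E(s,\ell')\leq(\ell-s+h)-(\ell'-s)\leq h$, it follows that
\[
 E(s,t)\leq d(c(s),c'(s))\leq CE(s,\ell')\leq Ch=:H.
\]

We prove by induction on $n$ that, for $0\leq s\leq t\leq\ell$,
\begin{equation}\label{eq:decay}
 d(c(s),c'(t))\geq 2^nH\quad\Longrightarrow\quad E(s,t)\leq\theta^nH.
\end{equation}
The case $n=0$ has just been shown. Assume \eqref{eq:decay} for $n$, and suppose that $x:=c(s)$ and $y:=c'(t)$ are at distance $2\rho\geq 2^{n+1}H$. Put $e:=E(s,t)$. As $e\leq H\leq\rho$, we have $t-s=2\rho-e\geq\rho$, so we may define
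\[
 p:=c(s+\rho),\qquad q:=c'(t-\rho).
\]
These points satisfy
\[
 d(x,p)=d(q,y)=\rho,\qquad d(p,q)\geq(s+\rho)-(t-\rho)=e.
\]
By the triangle inequality, $d(x,q)$ and $d(p,y)$ are at least $\rho\geq 2^nH$. So the induction hypothesis applies to the pairs $(s,t-\rho)$ and $(s+\rho,t)$. In each pair the two parameters differ by $\rho-e$, whence
\[
 \rho\leq d(x,q),\ d(p,y)\leq R:=\rho-e+\theta^nH.
\]
Thus $p,q\in B(x,R)\cap B(y,R)$, and Lemma~\ref{lem:lens} yields
\begin{equation}\label{eq:step}
 e\leq d(p,q)\leq C(2R-2\rho)=2C(\theta^nH-e).
\end{equation}
This says that $e\leq\theta^{n+1}H$, and the induction is complete.

Finally, for $r$ as in the statement we have $d(c(r),c'(\ell))\geq\ell-r\geq 2^nH$. By \eqref{eq:compare} and \eqref{eq:decay}, $d(c(r),c'(r))\leq CE(r,\ell)\leq C^2\theta^nh$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Take a geodesic triangle with vertices $x,y,z$, and let $c,c'$ be its edges from $x$ to $y$ and from $x$ to $z$. Put $a:=(y|z)_x$, and fix $0\leq r<a$ and an integer $n\geq 0$. Choose an integer $N\geq 1$ so large that $h:=d(y,z)/N$ satisfies $2^nCh\leq a-r$.

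Cut the third edge into $N$ pieces of length $h$ by points $y=w_0,\dots,w_N=z$. Choose geodesics $c_i$ from $x$ to $w_i$, with $c_0=c$ and $c_N=c'$. By \eqref{eq:far} they all have length at least $a$, so Lemma~\ref{lem:key} applies to each consecutive pair:
\[
 d(c(r),c'(r))\leq\sum_{i=1}^N d(c_{i-1}(r),c_i(r))\leq NC^2\theta^nh=C^2\theta^nd(y,z).
\]
Letting $n\to\infty$ gives $c(r)=c'(r)$. By continuity, and since $c(0)=c'(0)$, the two edges agree on all of $[0,a]$. Hence every geodesic triangle is $0$-thin.
\end{proof}

\section{Proof of Theorem~\ref{thm:hyp}}

Now let $X$ satisfy the hypothesis of Theorem~\ref{thm:hyp}. In the last line of the proof of Lemma~\ref{lem:lens} we get $\diam A\leq 2\lambda\nu+2\delta$ instead. Since $C\geq 2$, every non-empty $A=B(x,r)\cap B(y,s)$ satisfies
\begin{equation}\label{eq:coarse}
 \diam A\leq C\bigl(r+s-d(x,y)+\delta\bigr).
\end{equation}

\begin{lem}\label{lem:coarse}
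Let $c,c',h$ be as in Lemma~\ref{lem:key}, with $h\geq\delta$. Then for every integer $n\geq 0$
\[
 d(c(r),c'(r))\leq 2C^2(\theta^nh+\delta)\qquad\text{whenever }0\leq r\leq\min\{\ell,\ell'\}-2^{n+1}Ch.
\]
\end{lem}

\begin{proof}
We repeat the proof of Lemma~\ref{lem:key}, using \eqref{eq:coarse}. The right-hand side of \eqref{eq:compare} becomes $C(E(s,t)+\delta)$, so $E(s,t)\leq H$ holds with $H:=2Ch$. In \eqref{eq:decay} and in the definition of $R$, replace $\theta^nH$ by $b_n:=\theta^nH+C\delta$. The case $n=0$ holds because $H\leq b_0$. With the same points $p$ and $q$, inequality \eqref{eq:step} becomes $e\leq 2C(b_n-e)+C\delta$, that is,
\[
 e\leq\theta b_n+(1-\theta)C\delta=b_{n+1}.
\]
So the induction goes through, and the last step gives
\[
 d(c(r),c'(r))\leq C(b_n+\delta)\leq 2C^2(\theta^nh+\delta).\qedhere
\]
\end{proof}

It remains to subdivide a suitable path. The one we use is of the kind found in the classical deduction of hyperbolicity from divergence of geodesics; compare \cite[Section 2]{CN}.

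\begin{proof}[Proof of Theorem~\ref{thm:hyp}]
Let $n$ be as in the theorem. Then $\theta^n\leq\exp(-n/(2C+1))\leq 1/(32C^2)$. Put
\[
 h:=32C^2\delta,\qquad L:=2^{n+1}Ch.
\]
For these values the upper bound in Lemma~\ref{lem:coarse} is at most $4C^2\delta=h/8$.

Fix a geodesic triangle and let $D$ be the least number for which it is $D$-thin. Label its vertices $x,y,z$ in any order, and define $c$, $c'$ and $a=(y|z)_x$ as in the proof of Theorem~\ref{thm:tree}. Let $y_1\in[x,y]$ and $y_2\in[y,z]$ be the points of these edges at distance $\max\{(x|z)_y-D,0\}$ from $y$. Likewise let $z_1\in[x,z]$ and $z_2\in[y,z]$ be at distance $\max\{(x|y)_z-D,0\}$ from $z$. By thinness, $d(y_1,y_2)\leq D$ and $d(z_1,z_2)\leq D$. Also $d(y_2,z_2)\leq 2D$, because $d(y,z)=(x|z)_y+(x|y)_z$.

Join $y_1,y_2,z_2,z_1$ in this order by geodesics, taking the middle one along $[y,z]$. The resulting path has length at most $4D$, and it stays at distance at least $a$ from $x$. For the middle part this is \eqref{eq:far}. The first part is either the constant path at $y$, or has length at most $D$ and starts at distance $a+D$ from $x$. The last part is symmetric to the first.

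Cut the path into $N:=\lfloor 4D/h\rfloor+1$ pieces of length at most $h$. Join $x$ to the division points by geodesics, using initial segments of $c$ and $c'$ for the two ends. Summing the estimate of Lemma~\ref{lem:coarse}, we obtain
\[
 d(c(r),c'(r))\leq \frac{Nh}{8}\leq\frac D2+\frac h8\qquad\text{for }0\leq r\leq a-L.
\]
This bound also holds for $r=0$. Every $r\in[0,a]$ is within $L$ of one of these parameters, so $d(c(r),c'(r))\leq D/2+h/8+2L$ on all of $[0,a]$. As the labeling was arbitrary, the minimality of $D$ gives $D\leq D/2+h/8+2L$. Therefore
\[
 D\leq \frac h4+4L\leq 5L=5\cdot 2^{n+9}\lambda^3\delta.\qedhere
\]
\end{proof}

\end{document}
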